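# Beyond Substitutes and Independent Items: Simple versus Optimal Mechanisms for Many Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simple, approximately optimal multi-item auctions are well understood when items are independent and buyers see no complements. With complements, the known guarantees are for one buyer. We give guarantees for any number of asymmetric buyers whose complementary sets have size at most $k$.

First, let valuations be built from independent *quasi-regular* signals, each of which may affect many items at once. Then the VCG auction, with entry fees computed from one sample per buyer, earns an $\Omega(1/\log(k+1))$ fraction of the optimal Bayesian revenue. This order is tight for the mechanism.

Second, in the hypergraph model of Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg, with arbitrary distributions and degree $d$, a deterministic dominant-strategy mechanism earns an $\Omega(1/(\min\{d,k\}+\log k))$ fraction. This answers the multi-buyer question in their model.

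## 1 Introduction

Revenue-optimal multi-item auctions are complicated, so much work asks how well simple truthful mechanisms approximate them. Three lines of that work concern us.

- **Independent items, no complements.** Constant approximations are known for many unit-demand [CHMS10], additive [Y15, CDW16], and XOS buyers [CZ17]. For subadditive buyers, see [DKL20, CCW23].
- **Complements.** Eden et al. [EFFTW21] give a $\Theta(d)$ factor for *one* buyer with a hypergraph valuation of degree $d$, and leave several buyers open. A proportional model is studied in [CDGM19], also for one buyer.
- **Correlated items.** Under arbitrary correlation, no deterministic mechanism has a finite guarantee [BCKW15, HN19]. For *one* buyer, there are positive results for a common base value [CMS15, BDHS15] and for weak dependence [CO21].

Complements and common factors are the usual reasons to hold a combinatorial auction. We look for a guarantee that meets three criteria.

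1. It holds for any number of asymmetric buyers, against all Bayesian incentive-compatible (BIC) mechanisms.
2. It does not degrade with the number of buyers or items.
3. The mechanism is dominant-strategy truthful and has a simple description.

### 1.1 Our Contributions

Each buyer has independent private *signals*. Her valuation is a maximum of sums over sets of at most $k$ items, and the weight of each set is a nonnegative linear combination of her signals. This is the MPH-$k$ class [FFIILS15] with random weights. It includes:

- the hypergraph model of [ABDR12, EFFTW21], with one signal per hyperedge;
- additive, unit-demand, or constrained additive buyers whose item values are $Bt$, for any nonnegative matrix $B$ (here $k=1$);
- arbitrary XOR bids with linear weights (here $k$ is the largest bundle size).

#### Quasi-Regular Signals (Section 4)

**Prior Result 1** ([GK16, CD17]). *For independent regular items, a constant approximation needs one sample per buyer if buyers are additive, and polynomially many samples suffice if they are XOS.*

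**Result 1** (Theorem 4.1). *For quasi-regular signals, with any pattern of correlation and complementary sets of size $k$, one sample per buyer yields an $\Omega(1/\log(k+1))$-approximation.*

The bound is constant for pairwise complements of any degree, and for every nonnegative factor model without complements.

#### Arbitrary Distributions (Section 5)

**Prior Result 2** ([EFFTW21]). *For one buyer with independent hyperedge weights and degree $d$, the better of item pricing and grand bundling is a tight $\Theta(1/d)$-approximation.*

**Result 2** (Theorem 5.1). *For any number of such buyers, VCG with reserves and entry fees is an $\Omega(1/(\min\{d,k\}+\log k))$-approximation.*

| Distributions | Structure | Buyers | Approximation |
|---|---|---|---|
| arbitrary | independent hyperedges | one | $\Theta(1/d)$ [EFFTW21] |
| arbitrary | independent hyperedges | many | **$\Omega(1/(\min\{d,k\}+\log k))$** |
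| quasi-regular | any signal model | many | **$\Theta(1/\log(k+1))$** |
| quasi-MHR | any signal model | many | **at least $1/6$** |

*Table 1. Our results are in bold. Tight bounds refer to the mechanisms analyzed.*

**Comparison with [FJ24].** Our main tool comes from Feng and Jin, who study single-parameter auctions. They require virtual values to be monotone only on average, a condition that also appears in [HR14]. They then use the resulting tail bound to control order statistics.

We use that bound to compare each signal with the maximum of $K=16k$ copies of it. The comparison shows that VCG can release almost all items while losing welfare of only $O(\log K)$ times its revenue. The released items could serve any buyers whom the optimal mechanism treats much better. Since VCG already maximizes welfare, such buyers cannot be worth much.

### 1.2 Further Discussions

Several ingredients are borrowed.

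- VCG with entry fees is from [Y15]. Setting prices or fees by a sample is from [DRY15, GK16].
- Huang [H26] combines the inequality $F(1-F)\le xF'$ with a coordinate-replacement argument for one additive buyer. Lemma 3.3(i) is that argument.
- The favorite/non-favorite and core/tail decompositions follow [LY13, BILW20, CDW16, CZ17].
- Randomly scaled prices appear in [BBM08]. Example 4.6 adapts an example of [HR09].

For welfare, posted prices lose a factor $O(k)$ on MPH-$k$ valuations [DFKL20]. Our logarithmic dependence relies on exact welfare maximization, so we make no claim about running time. We have not optimized constants.

## 2 Preliminaries

**Valuations.** There are $n$ buyers and a finite set $M$ of items. Buyer $i$ has a finite vector $t_i=(t_{is})_s$ of nonnegative, bounded signals. All signals are independent, and their bound enters none of our guarantees. We omit $i$ when discussing one buyer. A prime denotes an independent copy, and $t_I$ is $t$ with the signals outside $I$ set to zero.

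A *hyperedge* is a nonempty set of at most $k$ items. A *clause* $\chi$ assigns a nonnegative vector $\chi_e$ to each hyperedge $e$. Each buyer has finitely many clauses, and
$$v(t,S)=\max_\chi\sum_{e\subseteq S}\chi_e\cdot t .$$
A maximizing clause gives two properties.

- **(V1)** There is a vector $g(t,S)\ge0$ with $v(y,S)\ge g(t,S)\cdot y$ for all $y\ge 0$, with equality at $y=t$.
- **(V2)** There are nonnegative weights on the hyperedges in $S$ that sum to $v(t,S)$. For every $B$, the value $v(t,S\setminus B)$ is at least the weight of those that avoid $B$.

Write $W(t)$ for the optimal welfare at profile $t$.

**Menus and the benchmark.** A *menu* is a nonnegative, nondecreasing, convex, Lipschitz function $U$ of one buyer's signals, with a subgradient $a(t)\ge0$ at each type $t$. Define
$$\pi(t)=a(t)\cdot t-U(t),\qquad \nu(t)=a(t)\cdot t-\max_s a_s(t)t_s .$$
Thus $\pi$ is the payment, and $\nu$ is the value not due to the top signal.

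Let $\mathsf{BOM}$ be the supremum revenue of BIC, interim individually rational mechanisms. Suppose such a mechanism gives a buyer of type $t$ the random bundle $X(t)$ at interim price $p(t)$. Put
$$a(t)=\mathbb E\,g(t,X(t)),\qquad U(y)=\max\Big\{0,\ \sup_t\,\big(a(t)\cdot y-p(t)\big)\Big\}.$$
By (V1) and the incentive constraints, this is a menu with $\pi=p$. Its interim value is $a(t)\cdot t$.

**The mechanism.** Fix *reserves* $Q_i(S)\in[0,\infty]$ with $Q_i(\emptyset)=0$. Let $(S_i)$ be disjoint bundles maximizing $\sum_i(v_i(t_i,S_i)-Q_i(S_i))$, with ties broken in a fixed order. Let $W_{-i}(B)$ be the same maximum without buyer $i$, using only items in $B$. Define
$$P_i(S)=Q_i(S)+W_{-i}(M)-W_{-i}(M\setminus S),\qquad u_i(y)=\max_S\,\big(v_i(y,S)-P_i(S)\big).$$
The bundle $S_i$ attains $u_i(t_i)$. Given $t_{-i}$, the function $u_i$ is a menu with $u_i(0)=0$, $a=g(t_i,S_i)$, and $\pi_i=P_i(S_i)\ge Q_i(S_i)$.

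**Definition 2.1** (VCG with Entry Fees). With probability $1/3$, all fees are zero. Otherwise, buyer $i$'s fee is $u_i(t_i')$ for a sample $t_i'$. If $u_i(t_i)$ is at least her fee, she receives $S_i$ and pays $P_i(S_i)$ plus the fee. If not, she receives and pays nothing.

Each buyer gets a best option from a list that does not depend on her report. So the mechanism is dominant-strategy truthful and individually rational for every outcome of its randomness. Define
$$R_i=\mathbb E\big[\pi_i+\min\{u_i(t_i),u_i(t_i')\}\big],\qquad R(Q)=\sum_iR_i .$$
When fees are charged, they raise at least half of the expected minimum, by symmetry. Hence **the revenue is at least $R(Q)/3$**. Some fixed choice of the coin and the samples gives a deterministic mechanism that earns as much.

**Distribution families** [FJ24]. Let $F$ be a CDF and $G=1-F$. It is *quasi-regular* if $xG(x)/F(x)$ is nonincreasing, that is,
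$$yG(y)F(x)\le xG(x)F(y)\qquad\text{for all }0\le x<y. \tag{1}$$
Every regular distribution is quasi-regular. It is *quasi-MHR* if $-\ln G(x)/x$ is nondecreasing, which includes every MHR distribution. We use the convention $0/0=0$.

## 3 Structural Results

### 3.1 One Signal

Let $t$ be a quasi-regular signal, and let $x(q)=\inf\{x\ge 0:G(x)\le q\}$ for $q\in(0,1)$.

**Lemma 3.1.** *There is a function $\gamma$ with values in $[0,1]$ such that $\psi(x)=\gamma(x)x$ satisfies (i) and (ii).*

*(i) For every nondecreasing Lipschitz $h$, we have $\mathbb E[(t-\psi(t))h'(t)]=\mathbb E(h(t)-h(t'))^+$, however $h'$ is defined on a Lebesgue-null set.*

*(ii) If $J$ is $[\theta,\infty)$ or $(\theta,\infty)$, then $\mathbb E[\psi(t)\mathbf 1_{t\in J}]\ge\theta\Pr[t\in J]$.*

*(iii) The function $\Lambda(q)=x(q)\,q/(1-q)$ is nondecreasing.*

For smooth $F$, the quantity $\psi/F$ is the virtual value minus its average over lower values. So $\psi\ge0$ is exactly the on-average monotonicity of [FJ24].

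*Proof.* Since $F(y)-F(x)=F(y)G(x)-F(x)G(y)$, inequality (1) gives
$$x(F(y)-F(x))\ge(y-x)F(x)G(y).$$
Summing over fine partitions shows that the measure $x\,dF$ dominates $FG\,dx$. Define $\gamma$ by $(1-\gamma)x\,dF=FG\,dx$.

Both sides of (i) then equal $\int FGh'\,dx$. For (ii), the left side equals $\mathbb E[t\mathbf 1_{t\in J}]-\int_\theta^\infty FG$. This is at least $\mathbb E[t\mathbf 1_{t\in J}]-\int_\theta^\infty G=\theta\Pr[t\in J]$.

For (iii), take $q_1<q_2$. The claim is trivial if $x(q_1)=x(q_2)$. Otherwise, take $x=x(q_2)<y<x(q_1)$. Then $G(y)>q_1$ and $G(x)\le q_2$, so (1) gives $yq_1/(1-q_1)\le\Lambda(q_2)$. Let $y$ increase to $x(q_1)$. ∎

Next we compare a signal with the first order statistic of $K$ copies. Let $q^*$ be the minimum of $K$ independent uniform quantiles, and put
$$\hat q=1-(1-q^*)^K,\qquad t^*=x(q^*),\qquad \hat t=x(\hat q). \tag{2}$$
Then $\hat q$ is uniform, $\hat t$ has law $F$, and $\hat t\le t^*$.

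**Lemma 3.2** (Order Statistic Comparison). *Let $w$ be convex and nondecreasing, with $w(0)=0$ and $\Pr[w(t)>0]\le1/2$. Then*
$$\mathbb E\Big[\frac{w(\hat t)}{\hat t}\Big(\hat t-\frac{t^*}{K}\Big)^+\Big]\le2\ln K\cdot\mathbb E[\gamma(t)w(t)].$$

*Proof.* Let $o=\hat q/(1-\hat q)$ and $o^*=q^*/(1-q^*)$. Then $1+o=(1+o^*)^K$, so $o\ge Ko^*$. Also $q^*\ge\hat q/K$. By Lemma 3.1(iii),
$$\hat t-\frac{t^*}K\le\frac{\Lambda(\hat q)-\Lambda(q^*)}{o}\le\frac{\Lambda(\hat q)-\Lambda(\hat q/K)}{\hat q},$$
and the right side is nonnegative.

The function $w(x)/x$ is nondecreasing. So it is a nonnegative mixture of indicators of upper intervals $J$ with $q_0=\Pr[t\in J]\le1/2$. It suffices to treat one such $J$ with $q_0>0$. After removing an $F$-null set, its endpoint is $\theta=x(q_0^-)$. Then
$$\mathbb E\big[\mathbf 1_{\hat t\in J}(\hat t-t^*/K)^+\big]\le\int_0^{q_0}\frac{\Lambda(q)-\Lambda(q/K)}q\,dq=\int_{q_0/K}^{q_0}\frac{\Lambda(q)}q\,dq\le2\theta q_0\ln K .$$
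Lemma 3.1(ii) gives $\theta q_0\le\mathbb E[\psi(t)\mathbf 1_{t\in J}]$, which completes the proof. ∎

### 3.2 Many Signals

Write $\gamma_s=\gamma_s(t_s)$, and let $\psi$ be the vector $(\gamma_st_s)_s$.

**Lemma 3.3** (Menus). *For a menu $(U,a)$, let $\mathcal R=\mathbb E[\pi(t)+\min\{U(t),U(t')\}]$.*

*(i) For quasi-regular signals, $\mathbb E[\psi\cdot a]\le\mathcal R$.*

*(ii) For quasi-regular signals and any choice of a signal $f=f(t)$, we have $\mathbb E\pi\le\mathbb E[\psi_fa_f]+2\,\mathbb E\sum_{s\ne f}a_st_s$.*

*(iii) For arbitrary independent signals, $\mathbb E\nu\le4\mathcal R$.*

*Proof.* Let $\Delta=\sum_s\mathbb E(U(t)-U(t'_s,t_{-s}))^+$. Applying Lemma 3.1(i) in each coordinate gives $\Delta=\mathbb E[(t-\psi)\cdot a]$. Hence
$$\mathbb E[\psi\cdot a]=\mathbb E\pi+\mathbb EU-\Delta .$$

(i) Replace the coordinates of $t$ by those of $t'$ one at a time. This gives $\Delta\ge\mathbb E(U(t)-U(t'))^+=\mathbb EU-\mathbb E\min\{U(t),U(t')\}$.

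(ii) Pointwise, the $s$-th term of $\Delta$ is at most both $U(t)$ and $a_st_s$. Use the first bound for $s=f$ and the second otherwise. This gives $\mathbb E\pi\le\mathbb E[\psi\cdot a]+\mathbb E\sum_{s\ne f}a_st_s$. Finally, use $\psi_s\le t_s$ for $s\ne f$.

(iii) Let $I$ be a uniformly random set of signals. Fix $t$, and put $v=a\cdot t$ and $b=\max_sa_st_s$. By Cauchy–Schwarz,
$$\mathbb E_I\min\{a\cdot t_I,\ a\cdot t_{I^c}\}\ge\tfrac12\big(v-\sqrt{vb}\big)\ge\tfrac14(v-b)=\nu/4 .$$
Since $a$ is a subgradient, this minimum is at most $\pi(t)+\min\{U(t_I),U(t_{I^c})\}$. Given $I$, the vectors $t_I$ and $t_{I^c}$ are independent, and they are dominated by independent copies of $t$. Taking expectations proves (iii). ∎

**Lemma 3.4** (Separable Sums). *Let the signals be quasi-regular. Let $Y_s=w_s(t_s)$, where each $w_s$ is convex and nondecreasing with $w_s(0)=0$. Put $\rho=\sum_s\mathbb E[\gamma_sY_s]$. If $\Pr[\sum_sY_s\le\mu]\ge1/2$, then*
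$$\mathbb E\Big[\sum_sY_s-\max_sY_s\Big]\le4\mu+\rho .$$

*Proof.* For $y>0$, let $\theta$ be the least point with $w_s(\theta)\ge y$, if there is one. Lemma 3.1(ii) gives
$$\mathbb E[\gamma_sY_s]\ge(y/\theta)\,\mathbb E[\psi_s\mathbf 1_{t_s\ge\theta}]\ge y\Pr[Y_s\ge y].$$
Independence gives $\sum_s\Pr[Y_s>\mu]\le\ln2$.

Conditional on $Y_s=y>\mu$, another term is at least $y$ with probability at most $\rho/y$. So non-maximal terms above $\mu$ contribute at most $\rho\ln 2$.

The other terms sum to at most $Z=\sum_s\min\{Y_s,\mu\}$. We have $\operatorname{Var}Z\le\mu\,\mathbb EZ$ and $\Pr[Z\le\mu]\ge1/2$. If $\mathbb EZ>\mu$, Chebyshev's inequality gives $(\mathbb EZ-\mu)^2\le2\mu\,\mathbb EZ$. Thus $\mathbb EZ\le4\mu$. ∎

## 4 Revenue Approximation for Quasi-Regular Signals

This section uses no reserves. Write $R=R(0)$ and $K=16k$. The mechanism needs only the reported valuations and one sampled valuation per buyer.

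**Theorem 4.1.** *For quasi-regular signals, VCG with Entry Fees earns at least*
$$\frac{\mathsf{BOM}}{40000\,\ln(16k)} .$$
*The order $1/\log(k+1)$ is tight for this mechanism, even for single-minded regular buyers.*

The argument has three steps. We first isolate the utility that a single large signal creates. We then build a sparse allocation that keeps most of this utility. Finally, we use the free items to bound every competing allocation.

### 4.1 The Utility of a Single Signal

Fix $i$ and $t_{-i}$. Let $z$ be a median of $u_i(t_i)$, so $z\le4\,\mathbb E[\min\{u_i(t_i),u_i(t_i')\}\mid t_{-i}]$. Let $\mathbf e_s$ be the $s$-th unit vector, and define
$$w_s(x)=\big(u_i(x\mathbf e_s)-z\big)^+,\qquad A_{is}(x)=\mathbb E_{t_{-i}}w_s(x),\qquad A_i(t_i)=\sum_sA_{is}(t_{is}).$$
The functions $w_s$ and $A_{is}$ are convex, nondecreasing, and zero at $0$. Given $t_{-i}$, all the $w_s(t_{is})$ vanish simultaneously with probability at least $1/2$.

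**Lemma 4.2.** *We have $\sum_s\mathbb E[\gamma_sA_{is}(t_{is})]\le2R_i$ and $\sum_i\mathbb EA_i(t_i)\le\mathbb EW+2R$.*

*Proof.* Condition on $t_{-i}$. The event $u_i(0,t_{-s})\le z$ is independent of $t_s$ and has probability at least $1/2$. On this event,
$$a_st_s\ge u_i(t)-u_i(0,t_{-s})\ge u_i(t_s\mathbf e_s)-z,$$
so $a_st_s\ge w_s(t_s)$. Therefore $\mathbb E[\gamma_sw_s(t_s)]\le2\,\mathbb E[\psi_sa_s]$. Sum over $s$, apply Lemma 3.3(i), and average over $t_{-i}$. This proves the first claim.

Lemma 3.4 with $\mu=0$ now gives $\mathbb EA_i\le\mathbb E\max_sw_s(t_s)+2R_i$. Each $w_s(t_s)$ is at most $v_i(t_i,S_i)$, which proves the second claim. ∎

### 4.2 A Sparse Allocation

For every signal of every buyer, draw $K$ independent uniform quantiles. The first determines the real signal $t_{is}$. Their minimum determines $t^*_{is}$ and $\hat t_{is}$ by (2). Call the signal a *hit* if the first quantile is the minimum. Hits are independent, have probability $1/K$, and are independent of all the minima.

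Run VCG on the profile $\hat t$, which has the prior distribution. Mark the resulting quantities with hats. For buyer $i$, let $\sigma$ maximize $\hat a_s\hat t_s$, and put
$$b_i=(\hat a_\sigma\hat t_\sigma-\hat\pi_i-\hat z)^+\le\hat w_\sigma(\hat t_\sigma).$$
The inequality holds because $\hat a$ is a subgradient.

Call $i$ *kept* if $\sigma$ is a hit. Her *credit* is $\delta_i=b_i\,t^*_\sigma/\hat t_\sigma$ if she is kept, and $\delta_i=0$ otherwise. Define
$$\bar\delta_i(t_i)=\mathbb E[\delta_i\mid t_i],\qquad \Gamma=\mathbb EW-\sum_i\mathbb E\delta_i .$$

**Lemma 4.3.** *A kept buyer has $v_i(t_i,\hat S_i)\ge\delta_i$. Moreover, $\bar\delta_i\le A_i$ and $\Gamma\le(8+4\ln K)R$.*

*Proof.* A kept buyer has $t_\sigma=t^*_\sigma$. So (V1) gives $v_i(t_i,\hat S_i)\ge\hat a_\sigma t_\sigma\ge\delta_i$.

Convexity and $t_\sigma\ge\hat t_\sigma$ give $\delta_i\le\hat w_\sigma(t_\sigma)$ when she is kept. So always $\delta_i\le\sum_s\hat w_s(t_s)$. The functions $\hat w_s$ depend only on $\hat t_{-i}$, which is independent of $t_i$. Hence $\bar\delta_i\le A_i$.

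For the last claim, note that $v_i(\hat t_i,\hat S_i)\le b_i+\hat\nu_i+\hat\pi_i+\hat z$. By Lemma 3.3(iii) and the bound on $z$, the last three terms have total expectation at most $8R_i$. Averaging over the hits gives
$$\mathbb E[b_i-\delta_i]=\mathbb E\Big[\frac{b_i}{\hat t_\sigma}\Big(\hat t_\sigma-\frac{t^*_\sigma}K\Big)\Big]\le\sum_s\mathbb E\Big[\frac{\hat w_s(\hat t_s)}{\hat t_s}\Big(\hat t_s-\frac{t^*_s}K\Big)^+\Big].$$
By Lemmas 3.2 and 4.2, this is at most $4\ln K\cdot R_i$. Now sum over buyers. ∎

### 4.3 Using the Free Items

A *rule* assigns disjoint bundles $T_i$. It may depend on the real profile $t$ and on auxiliary random variables that are independent of the construction in Section 4.2. Some auxiliary variables $y_i$ may be attached to buyer $i$. Her *interim value* is $V_i=\mathbb E[v_i(t_i,T_i)\mid t_i,y_i]$. A rule need not be truthful.

**Lemma 4.4** (Exchange). *Every rule satisfies*
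$$\sum_i\mathbb E(V_i-2A_i)^+\le\sum_i\mathbb E(V_i-2\bar\delta_i)^+\le4\Gamma .$$

*Proof.* The first inequality is from Lemma 4.3. By Jensen's inequality, the second follows from
$$\mathbb E\max_T\sum_i\big(v_i(t_i,T_i)-2\delta_i\big)^+\le4\Gamma. \tag{3}$$

Make each buyer *eligible* independently with probability $1/2$. A *plan* is a set $N$ of eligible buyers together with disjoint bundles for them. Its *value* is $V=\sum_{i\in N}v_i(t_i,T_i)$. Choose the plan maximizing $V-2\sum_{i\in N}\delta_i$, breaking ties by a fixed order on plans. The expected maximum is at least half the left side of (3).

Take the weights from (V2) for the plan's bundles. Let $\beta(B)$ be the total weight of those hyperedges that meet $B$. The bundles $\hat S_\ell$ are disjoint, so
$$\sum_\ell\beta(\hat S_\ell)\le kV .$$

Give $\hat S_\ell$ to each kept buyer $\ell\notin N$. Give each $i\in N$ what remains of $T_i$. This allocation shows that
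$$W(t)\ge\sum_{\ell\notin N}\delta_\ell+V-\sum_{\ell\notin N,\ \ell\text{ kept}}\beta(\hat S_\ell).$$

Now condition on all the minimum quantiles. This fixes $\hat S$ and leaves different buyers' remaining variables independent. Let $\beta^{-\ell}$ belong to the plan that is chosen when $\ell$ is made ineligible. It is independent of $\ell$'s eligibility and of whether she is kept. Whenever $\ell\notin N$, it equals $\beta$. Thus
$$\mathbb E\big[\mathbf 1_{\ell\notin N,\ \ell\text{ kept}}\ \beta(\hat S_\ell)\big]\le\tfrac1K\,\mathbb E\beta^{-\ell}(\hat S_\ell)\le\tfrac2K\,\mathbb E\beta(\hat S_\ell).$$
The last step holds because $\ell$ is ineligible with probability $1/2$.

The expected total loss is therefore at most $(2k/K)\,\mathbb EV\le\mathbb EV/2$. It follows that $\Gamma\ge\mathbb E[V/2-\sum_{i\in N}\delta_i]$, which gives (3). ∎

The sparse allocation has enough slack to be run four times over. Comparing the result with Lemma 4.4 shows that $A_i$ is typically small.

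**Lemma 4.5.** *If $\mu_i$ is a median of $A_i(t_i)$, then $\sum_i\mu_i\le20\Gamma+8R$.*

*Proof.* Let $\kappa_i=\Pr[i\text{ kept}\mid t_i]$. Call $t_i$ *ordinary* if $\kappa_i\le1/4$. Since $\mathbb E\kappa_i=1/K$, a type is ordinary with probability at least $3/4$.

Consider the following rule. Independently, each buyer of ordinary type makes a request with probability $4\kappa_i$. Her request is drawn from the law of $\hat S_i$, conditional on $t_i$ and on being kept. She receives the requested items that nobody else requests.

Given an ordinary $t_i$, her request has expected value at least $4\bar\delta_i$. Each item is requested by other buyers with probability at most $4/K$. So each hyperedge survives with probability at least $1-4k/K=3/4$. By (V2), $V_i\ge3\bar\delta_i$ on ordinary types. Lemma 4.4 then gives
$$\sum_i\mathbb E[\bar\delta_i\mathbf 1_{\text{ordinary}}]\le4\Gamma .$$

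We have $A_i\ge\bar\delta_i$, and Lemma 4.2 gives $\sum_i\mathbb E[A_i-\bar\delta_i]\le\Gamma+2R$. Hence $\sum_i\mathbb E[A_i\mathbf 1_{\text{ordinary}}]\le5\Gamma+2R$. With probability at least $1/4$, a type is ordinary and has $A_i\ge\mu_i$. The lemma follows. ∎

### 4.4 The Approximation Guarantee

The upper bound on the ratio uses the following instance.

**Example 4.6.** There are $k\ge2$ items. Each buyer $j\le k$ wants only item $j$, and $\Pr[t_j\ge x]=1/x$ for $x\in[1,k]$, with $t_j\le k$. One more buyer wants all $k$ items and has deterministic value $B=\frac k2\ln k$.

*Proof of Theorem 4.1.* **Lower-bound part.** Fix a BIC, interim individually rational mechanism, and let $(U_i,a_i)$ be its interim menus. For each buyer, let $f(t)$ maximize $A_s(t_s)$, and let $A^-(t)=\sum_{s\ne f}A_s(t_s)$. Put
$$\mathcal M=\sum_i\mu_i,\qquad \mathcal N=\sum_i\mathbb EA_i^- .$$
Lemmas 3.4 and 4.2 give $\mathcal N\le4\mathcal M+2R$. By Lemma 3.3(ii), the revenue is at most $\mathsf{Fav}+2\,\mathsf{Rest}$, where
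$$\mathsf{Fav}=\sum_i\mathbb E[\psi_fa_f],\qquad\mathsf{Rest}=\sum_i\mathbb E\sum_{s\ne f}a_st_s .$$

*Bounding $\mathsf{Fav}$.* Use the mechanism itself as a rule, so that $V=a\cdot t$. Then
$$\psi_fa_f\le\gamma_fV\le(V-2A)^++2\gamma_fA_f(t_f)+2A^- .$$
Lemmas 4.4 and 4.2 give $\mathsf{Fav}\le4\Gamma+4R+2\mathcal N$.

*Bounding $\mathsf{Rest}$.* For each buyer, draw an independent copy $y$ of her type and a uniformly random set $I$ of signals. Put $\tilde t=t_I+y_{I^c}$ and $\tilde t'=y_I+t_{I^c}$. Then $\tilde t$, $\tilde t'$ and $I$ are independent, and both vectors have the prior distribution.

Consider the rule that runs the mechanism on the profile $\tilde t$. By (V1), the buyer's interim value given $(t,y,I)$ satisfies $V\ge a(\tilde t)\cdot\tilde t_I$.

Let $\mathcal E$ be the event that $f(\tilde t)\notin I$ and $A(\tilde t')\le\mu$. Given $\tilde t$, for each $s\ne f(\tilde t)$, the probability that $s\in I$ and $\mathcal E$ holds is at least $1/8$. On $\mathcal E$ we have $A(t)\le A^-(\tilde t)+\mu$. Also, $\Pr[\mathcal E\mid\tilde t\,]\le1/2$. By Lemma 4.4,
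$$\tfrac18\mathsf{Rest}\le\sum_i\mathbb E[V_i\mathbf 1_{\mathcal E}]\le4\Gamma+2\sum_i\mathbb E[A_i\mathbf 1_{\mathcal E}]\le4\Gamma+\mathcal N+\mathcal M .$$

Combining these bounds with Lemma 4.5 gives
$$\mathsf{BOM}\le68\Gamma+40R+88\mathcal M\le1828\Gamma+744R .$$
Since $K\ge16$, Lemma 4.3 gives $\Gamma\le7\ln K\cdot R$. Thus $\mathsf{BOM}\le13100\ln K\cdot R$, and the mechanism earns at least $R/3$.

**Upper-bound part.** In Example 4.6, we have $\mathsf{BOM}\ge B$. Consider any truthful mechanism that serves only VCG winners. Each small buyer pays at most her monopoly revenue $1$ in expectation.

The sum of the small values has mean $k(1+\ln k)$ and variance at most $2k^2$. By Chebyshev's inequality, the large buyer wins with probability at most $8/\ln^2k$. So the revenue is at most $k+4k/\ln k=O(B/\log k)$. ∎

Light tails remove the dependence on $k$ altogether.

**Proposition 4.7.** *For quasi-MHR signals and any $k$, VCG with Entry Fees earns at least $\mathbb EW/6$.*

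*Proof.* The quasi-MHR condition gives $G(x)^2\ge G(2x)$. So the coordinatewise minimum of $t$ and $t'$ stochastically dominates $t/2$. Also, $2u(t/2)\ge v(t,S_i)-2\pi=u(t)-\pi$. Hence $\mathbb E[u+\pi]\le2\,\mathbb E[\min\{u(t),u(t')\}+\pi]$. Summing over buyers gives $\mathbb EW\le2R$. ∎

## 5 Revenue Approximation for Arbitrary Hyperedge Weights

We now take the model of [EFFTW21], with no regularity assumption. Buyer $i$ has a family $E_i$ of distinct hyperedges with independent bounded weights $t_e$. She also has a downward-closed family $\mathcal C_i$ of item sets, and
$$v_i(t,S)=\max_{T\subseteq S,\ T\in\mathcal C_i}\ \sum_{e\in E_i,\ e\subseteq T}t_e .$$
We may assume that $E_i\subseteq\mathcal C_i$. Each item lies in at most $d$ of any one buyer's hyperedges. So the longest nested chain in any $E_i$ has length $h\le\min\{d,k\}$. Hyperedges of different buyers are treated as distinct objects.

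**Theorem 5.1.** *There are reserves and deterministic entry fees under which VCG earns at least $\mathsf{BOM}/(600h+6\ln k)$.*

Let $R^*=\sup_QR(Q)$. We split the benchmark into a core and a tail, and bound each by an exchange argument.

**Thresholds.** For nonnegative $\tau_i$ and $c_j$, put $c(S)=\sum_{j\in S}c_j$. For $e\in E_i$, put $\theta_e=\tau_i+c(e)$. Choose $\tau$ and $c$ to minimize the convex, coercive function
$$\sum_e\mathbb E(t_e-\theta_e)^++\tfrac14\sum_i\tau_i+\tfrac1{4k}\,c(M).$$
The optimality conditions give numbers $q_e$ between $\Pr[t_e>\theta_e]$ and $\Pr[t_e\ge\theta_e]$ with
$$\sum_{e\in E_i}q_e\le\tfrac14,\qquad\sum_{e\ni j}q_e\le\tfrac1{4k},\qquad\sum_e\theta_eq_e=\tfrac14\sum_i\tau_i+\tfrac1{4k}\,c(M). \tag{4}$$

Call $e$ *high* if $t_e>\theta_e$. At equality, use an independent coin so that $e$ is high with probability exactly $q_e$. Two hyperedges *conflict* if they share an item or a buyer. By (4), a given hyperedge conflicts with some high hyperedge with probability at most $1/2$.

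Let $r_e=\max_{y\ge 0} y\Pr[e\text{ high},\,t_e\ge y]$, attained at some $p_e\ge\theta_e$. Obtain $t^\circ$ from $t$ by redrawing each high weight conditional on not being high. Then $t^\circ$ is independent of the set of high hyperedges. Define
$$\mathsf{Core}=\mathbb EW(t^\circ),\qquad\mathsf{Tail}=\sum_er_e\ge\sum_e\theta_eq_e .$$

**Lemma 5.2.** $\mathsf{BOM}\le\mathsf{Core}+\frac54\mathsf{Tail}$.

*Proof.* Consider a buyer's interim menu. Here $a_e\in[0,1]$. Let $f$ be her high hyperedge of largest weight, if she has one. Then
$$\pi\le a\cdot t^\circ+\sum_{e\text{ high},\ e\ne f}t_e+\big[a_ft_f-U(t)+U(0,t_{-f})\big],$$
where the bracket is omitted if no hyperedge is high.

By (V1) and feasibility, the first terms total at most $\mathsf{Core}$ in expectation.

Given $t_e=y>0$, another high weight of this buyer is at least $y$ with probability at most $\sum_{e'\in E_i}r_{e'}/y$. So the second terms total at most $\mathsf{Tail}/4$.

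For the bracket, fix $e$ and $t_{-e}$. Let $y(\lambda)$ be the point where the slope of $U(\cdot,t_{-e})$ first reaches $\lambda$. The bracket for $f=e$ equals $\int_0^{a_e}y(\lambda)\,d\lambda$. This is at most $\int_0^1y(\lambda)\mathbf 1_{t_e\ge y(\lambda)}\,d\lambda$, whose expectation on the event that $e$ is high is at most $r_e$. ∎

In a VCG allocation with reserves, let $e_i\subseteq S_i$ be buyer $i$'s *top* hyperedge, which maximizes $a_et_e$. Then $v_i(t_i,S_i)=\nu_i+t_{e_i}$. A buyer with value zero has no top hyperedge, and the corresponding terms below are zero. Lemma 3.3(iii) gives $\sum_i\mathbb E\nu_i\le4R^*$ for all reserves.

**Lemma 5.3.** $\mathsf{Core}\le(8+2\ln k)R^*+8\,\mathsf{Tail}$.

*Proof.* Let $W^\circ$ be the optimal welfare using only buyers and items that belong to no high hyperedge. Start from an optimal allocation for $t^\circ$. Each of its hyperedges avoids all conflicts with probability at least $1/2$. So (V2) gives $\mathbb EW^\circ\ge\mathsf{Core}/2$.

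Let $W_\lambda$ be the optimal objective under the reserves $Q_i=\lambda c$. It is convex in $\lambda$, and $-\lambda\,dW_\lambda/d\lambda$ equals the total reserve paid, for almost every $\lambda$. The expected reserve paid is at most $R^*$. Also $W_0-W_{1/k}\le c(M)/k$. Hence
$$\mathbb E[W_0-W_1]\le c(M)/k+R^*\ln k .$$

At $\lambda=1$, buyer $i$ contributes at most
$$\nu_i+t_{e_i}-c(e_i)\le\nu_i+\tau_i+t_{e_i}\mathbf 1_{e_i\text{ high}} .$$
The high top hyperedges can be allocated together with the allocation defining $W^\circ$. Therefore $W^\circ\le W_0-W_1+\sum_i(\nu_i+\tau_i)$. By (4), $c(M)/k+\sum_i\tau_i\le4\,\mathsf{Tail}$, and the lemma follows. ∎

**Lemma 5.4.** $\mathsf{Tail}\le20hR^*$.

*Proof.* Partition each $E_i$ into $h$ antichains according to height, and fix one level $(L_i)_i$. For nonempty $S$, set
$$Q_i(S)=\tfrac12\min\{p_e:\ e\in L_i,\ S\subseteq e\},$$
with $Q_i(S)=\infty$ if there is no such $e$. This reserve is monotone in $S$, and $Q_i(e)=p_e/2$ for $e\in L_i$.

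Call $e\in L_i$ *isolated* if it is high, $t_e\ge p_e$, and it conflicts with no other high hyperedge. Then
$$\mathbb E\sum_{e\text{ isolated}}p_e\ge\tfrac12\sum_i\sum_{e\in L_i}r_e .$$

Modify the VCG allocation under $Q$ as follows. A buyer whose top hyperedge is high gets exactly that hyperedge. Any other buyer gets her isolated hyperedge if she has one, and nothing otherwise. The new bundles are disjoint.

We claim that buyer $i$'s term in the objective changes by at least
$$\tfrac12\sum_{e\in L_i\text{ isolated}}p_e-\nu_i-Q_i(S_i).$$

- Suppose her top hyperedge is high. She loses at most $\nu_i$. If she has an isolated hyperedge, it must be $e_i$. The antichain property then forces $S_i=e_i$, so $Q_i(S_i)=p_{e_i}/2$.
- Suppose her top hyperedge is not high. Let $e'\supseteq S_i$ attain her reserve. Then $t_{e_i}\le\theta_{e_i}\le\theta_{e'}\le p_{e'}=2Q_i(S_i)$. So her old term is at most $\nu_i+Q_i(S_i)$, a bound that also holds if she has no top hyperedge. Her new term is at least $p_e/2$ if she has an isolated $e$, and is zero otherwise.

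By optimality, the total change is at most zero. Taking expectations gives $\frac14\sum_i\sum_{e\in L_i}r_e\le5R^*$. Sum over the $h$ levels. ∎

*Proof of Theorem 5.1.* Lemmas 5.2–5.4 give $\mathsf{BOM}\le(8+2\ln k+185h)R^*$. Choose reserves with $R(Q)$ close enough to $R^*$, and fix the coin and samples as in Section 2. The theorem follows because $3(8+185h)<600h$. ∎

## 6 Conclusions and Future Directions

VCG with entry fees remains approximately optimal for many buyers with complements. Under quasi-regularity, it also tolerates any nonnegative factor structure among the items and needs only one sample per buyer.

Three questions remain. First, Example 4.6 covers only mechanisms that serve a subset of the reserve-free VCG winners. Can another dominant-strategy mechanism avoid the factor $\log k$? Second, is the term $\min\{d,k\}$ in Theorem 5.1 necessary once bundle reserves are allowed? Third, how small can the constants be made?
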